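# Characterizing co-NL by Closing a Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Following a proposal of Girard (2012), Aubert and Seiller (2016a) proved that **co-NL** is the class of sets decided by boolean observations, by positive observations, and by acyclic pointer machines. We give a short, self-contained proof of this theorem. We first use positivity to reduce nilpotency in the crossed product to the absence of cycles in a finite graph. We then simulate logarithmic space by programs that terminate from every configuration by construction. Joining the exit of such a program to its entry gives the required observation, through a single formula.

## 1. Introduction

Implicit computational complexity describes complexity classes by limiting what programs are made of. One of its branches grew out of linear logic and the geometry of interaction, where programs and data are operators and termination is nilpotency (Girard 1989). Girard (2012) applied this view to logarithmic space. An integer becomes a matrix $N_n$ over the hyperfinite factor. A program, or *observation*, is a matrix $\phi$ whose entries permute copies of that factor, and it accepts $n$ when $\phi N_n$ is nilpotent. Aubert and Seiller (2016a) developed the proposal and proved that boolean observations, positive observations and acyclic non-deterministic pointer machines all decide exactly the sets in **co-NL**.

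Their proof builds a pointer machine for non-reachability, composes it with a transducer based on pointer arithmetic, and transforms the result so that it halts. The machine is then encoded as an operator, with a memory block for each pointer and a rewinding mechanism for rejection. The converse inclusion rests on a long lemma, which compares three crossed products by two applications of a uniqueness theorem.

The simplest version we know (Aubert and Seiller 2016b) replaces the first two steps by Hartmanis's (1972) theorem that multi-head automata recognize **NL**. It keeps a halting transformation and the encoding as operators. Analogous results have been proved for unification algebras (Aubert *et al.* 2014; Aubert and Bagnol 2018) and for graphings (Seiller 2018). These also go through multi-head automata, and they do not concern the crossed product.

In this paper we prove the original theorem, in the original algebra, directly from Turing machines. Three things shorten the argument.

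- **A faithful finite model is unnecessary.** It suffices to have a homomorphism that annihilates no non-zero positive combination of basis elements. Forgetting the permutation gives one. This replaces the long lemma, and also shows that acceptance is independent of the representation of the input.
- **Termination is preserved by the program constructors.** One elementary lemma, on joining the exit of a program to its entry, both justifies loops and turns rejection into non-nilpotency. No machine has to be repaired afterwards, and rejection needs no operators of its own.
- **Instructions are chosen to match the input operator.** An instruction tests one letter and moves one pointer, as $N_n$ does. The encoding is then a single sum, without memory blocks or intermediate states.

We use no complete problem, no theorem on multi-head automata, no uniqueness theorem for crossed products, and not the equality **NL** = **co-NL**.

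Several ingredients are borrowed. Deciding nilpotency by following basis vectors is due to Girard (2012), and its formulation as cycle search appears in Aubert *et al.* (2014). Restarting upon rejection and counting steps with pointers are both used by Aubert and Seiller (2016a). Our programs are regular programs in the sense of dynamic logic (Harel *et al.* 2000), glued as in Thompson (1968), with loops in the style of Meyer and Ritchie (1967). For related descriptions of logarithmic space, see Jones (1999) and Kristiansen (2005). Coding a tape by two numbers is classical (Minsky 1967), and storing such numbers as head positions is the idea behind Hartmanis's theorem.

### Outline

Section 2 recalls integers and observations, and reduces nilpotency to a property of a finite graph. Section 3 defines pointer programs and simulates logarithmic space with them. In Section 4 we encode these programs as observations and as pointer machines. Section 5 proves the converse inclusions and the theorem.

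## 2. Integers and Observations

### 2.1. Binary Representation

An integer $n$ is written in binary as $a_1\dots a_k$, with $k\geq1$. We put $a_0=\star$ and $m=k+1\geq 2$. Positions are elements of $\mathbf Z/m$, identified with $0,\dots,k$ when we compare them. The class **co-NL** consists of the sets of integers whose complement is accepted by a non-deterministic Turing machine in space $O(\log m)$.

A *port* is a pair $(a,\varepsilon)$ with $a\in\{0,1,\star\}$ and $\varepsilon=\pm1$. The six ports index the rows and columns of $6\times6$ matrices. We write $E_{u,v}$ for elementary scalar matrices, whatever the index set, and $\mathfrak R$ for the hyperfinite factor of type $\mathrm{II}_1$.

**Definition 1 (Binary representation).** Let $(e_{i,j})_{i,j\in\mathbf Z/m}$ be matrix units in $\mathfrak R$, that is, $e_{i,j}e_{i',j'}=\delta_{j,i'}e_{i,j'}$, $e_{i,j}^*=e_{j,i}$ and $\sum_i e_{i,i}=1$. The associated *binary representation* of $n$ is

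$$N_n=\sum_{i\in\mathbf Z/m}\ \sum_{\varepsilon=\pm1}E_{(a_{i+\varepsilon},-\varepsilon),\,(a_i,\varepsilon)}\otimes e_{i+\varepsilon,\,i}\ \in\ \mathfrak M_6(\mathfrak R).\tag{1}$$

*Remark.* Aubert and Seiller (2016a) present these operators by equations. They take projections $\pi_i$ of sum $1$, understood to be pairwise equivalent. In the places of $e_{i+1,i}$ and $e_{i,i+1}$ stand a contraction $w_i=\pi_{i+1}w_i\pi_i$ and its adjoint, with $w_k\cdots w_0=\pi_0$. Every such operator has the form (1). Indeed, let $v_0=\pi_0$ and $v_{i+1}=w_iv_i$. Since $v_m=\pi_0$ and the $w_i$ are contractions, $v_i^*v_i=\pi_0$. So $v_iv_i^*$ is a subprojection of $\pi_i$ with the same trace, and equals $\pi_i$. The $e_{i,j}=v_iv_j^*$ are then matrix units, and $w_i=w_iv_iv_i^*=e_{i+1,i}$.

### 2.2. The Crossed Product

Let $\mathfrak T=\bigotimes_{i\in\mathbf N}\mathfrak R$ act on $\mathbb H$ in its standard representation. The group $\mathfrak S$ of finite permutations of $\mathbf N$ acts on $\mathfrak T$, with $\sigma$ carrying factor $i$ to factor $\sigma(i)$. The crossed product $\mathfrak T\rtimes\mathfrak S$ is generated by the following operators on $\ell^2(\mathfrak S,\mathbb H)$:

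$$(z\xi)(\gamma)=\gamma^{-1}(z)\,\xi(\gamma)\quad(z\in\mathfrak T),\qquad(\lambda(\sigma)\xi)(\gamma)=\xi(\sigma^{-1}\gamma)\quad(\sigma\in\mathfrak S).$$

We need two consequences of these formulas, the sum below being finite:

$$\lambda(\sigma)z=\sigma(z)\lambda(\sigma),\qquad\qquad\sum_\sigma z_\sigma\lambda(\sigma)=0\ \Longrightarrow\ \text{every }z_\sigma=0.\tag{2}$$

The first is immediate. For the second, apply the sum to the function with value $\eta$ at the identity and $0$ elsewhere. The result has value $\sigma^{-1}(z_\sigma)\eta$ at $\sigma$, and $\eta$ is arbitrary.

The entries of $N_n$ are always placed in factor $0$ of $\mathfrak T$.

**Definition 2 (Observations).** Let $Q$ be a finite set of *states*. A *positive observation* is a square matrix $\phi$, indexed by pairs of a port and a state, whose entries are finite sums $\sum\alpha_\sigma\lambda(\sigma)$ with real coefficients $\alpha_\sigma\geq0$. It is *boolean* if the entries are sums, possibly empty, of unitaries $\lambda(\sigma)$. It decides the set

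$$[\phi]=\{n\in\mathbf N\mid\phi\,(N_n\otimes1_Q)\text{ is nilpotent}\}.$$

The classes of sets decided by positive and by boolean observations are written $\{P_{\geq0}\}$ and $\{P_+\}$.

### 2.3. Nilpotency and Cycles

Fix $p\geq1$ and let $X=(\mathbf Z/m)^p$. We view $x=(x_0,\dots,x_{p-1})\in X$ as the positions of $p$ pointers. The group $\mathfrak S_p$ of permutations of $\{0,\dots,p-1\}$ acts on $X$ by $(\sigma x)_{\sigma(i)}=x_i$.

**Definition 3 (Instructions).** An *instruction* $[i,a,\varepsilon]$ consists of a pointer $i<p$ and a port $(a,\varepsilon)$. It applies to $x\in X$ when $a_{x_i}=a$, and it then adds $\varepsilon$ to $x_i$.

Let $\phi$ be a positive observation, and choose $p$ so that all its permutations lie in $\mathfrak S_p$. We define a directed graph $G_n(\phi)$ whose vertices are the triples (port, state, element of $X$). It has an edge

$$((a,\varepsilon),q,x)\longrightarrow(u',q',\sigma y)$$

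whenever $[0,a,\varepsilon]$ takes $x$ to $y$, and $\lambda(\sigma)$ has a non-zero coefficient in the entry of $\phi$ at row $(u',q')$ and column $((a_{y_0},-\varepsilon),q)$. Throughout, a *cycle* is a closed directed walk of positive length.

**Lemma 4.** *For every positive observation $\phi$ and every binary representation $N_n$, the operator $\phi(N_n\otimes1_Q)$ is nilpotent if and only if $G_n(\phi)$ has no cycle. In particular, $[\phi]$ does not depend on the representations chosen.*

*Proof.* For $x,y\in X$ and $\sigma\in\mathfrak S_p$, put

$$e_{y,x}=e_{y_0,x_0}\otimes\dots\otimes e_{y_{p-1},x_{p-1}}\otimes1\otimes\cdots,\qquad\beta(y,\sigma,x)=e_{y,\sigma x}\,\lambda(\sigma).$$

The $e_{y,x}$ are matrix units and $\sigma(e_{y,x})=e_{\sigma y,\sigma x}$. By (2), the $\beta(y,\sigma,x)$ are linearly independent and satisfy

$$\beta(y',\sigma',x')\,\beta(y,\sigma,x)=\delta_{x',y}\,\beta(y',\sigma'\sigma,x).$$

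Hence $\rho:\beta(y,\sigma,x)\mapsto E_{y,x}$ defines an algebra homomorphism on their span. Let $C$ be the set of their linear combinations with non-negative coefficients. It is closed under sums and products, and $\rho$ sends no non-zero element of $C$ to $0$.

We have $\lambda(\sigma)=\sum_x\beta(\sigma x,\sigma,x)$. Likewise, $e_{j,i}$ in factor $0$ is the sum of the $\beta(y,\mathrm{id},x)$ such that $x_0=i$, $y_0=j$, and $x,y$ agree elsewhere. So $A=\phi(N_n\otimes1_Q)$ and all its powers have their entries in $C$. Applying $\rho$ entrywise, we get $A^h=0$ if and only if $\rho(A)^h=0$.

By these expansions and (1), $\rho(A)$ is a non-negative scalar matrix whose non-zero entries are exactly the edges of $G_n(\phi)$, read from column to row. Thus $\rho(A)^h\neq0$ if and only if this graph has a walk of length $h$. A finite graph has walks of all lengths exactly when it has a cycle. ∎

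## 3. Pointer Programs

By Lemma 4, nilpotency is sensitive to cycles anywhere, including configurations that no intended computation reaches. We therefore work with programs that have no cycles at all.

### 3.1. Programs and Loops

**Definition 5 (Diagrams and programs).** A *diagram* $D$ is a finite directed multigraph whose edges are labelled by instructions. Its *configuration graph* $G_n(D)$ has vertices $(q,x)$, with $q$ a vertex of $D$ and $x\in X$. It has an edge $(q,x)\to(q',y)$ whenever some edge $q\to q'$ carries an instruction taking $x$ to $y$.

A *program* is a diagram $P$ such that $G_n(P)$ has no cycle for any $n$, together with two distinct vertices: an *entry* with no incoming edge, and an *exit* with no outgoing edge. Its *relation* on input $n$ is the set of pairs $(x,y)$ such that $G_n(P)$ has a walk from $(\mathrm{entry},x)$ to $(\mathrm{exit},y)$.

We write $P^\circ$ for the diagram obtained by merging the entry and the exit of $P$ into one vertex $o$.

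**Lemma 6 (Closing a loop).** *For a program $P$, the graph $G_n(P^\circ)$ has a cycle if and only if the relation of $P$ on input $n$, seen as a graph on $X$, has one.*

*Proof.* A cycle of $G_n(P^\circ)$ must visit $o$, since $G_n(P)$ has no cycle. Cutting it at these visits gives walks from entry to exit, hence a cycle of the relation. Conversely, the walks witnessing a cycle of the relation concatenate to a cycle of $G_n(P^\circ)$. ∎

An instruction is a program with one edge. From disjoint copies of two programs we form $P;P'$ by merging the exit of $P$ with the entry of $P'$. We form $P+P'$ by merging the two entries and the two exits. Both are programs, because every cycle of the new diagram lies within one of its parts. Their relations are the composite and the union. In particular, we have the following programs.

| Program | Definition | Relation |
|---|---|---|
| $\mathsf{fwd}_i$ | $\sum_a[i,a,+1]$ | add $1$ to $x_i$, modulo $m$ |
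| $\mathsf{back}_i$ | $\sum_a[i,a,-1]$ | subtract $1$ from $x_i$, modulo $m$ |
| $\mathsf{dec}_i$ | $[i,0,-1]+[i,1,-1]$ | require $x_i>0$, and subtract $1$ |
| $\mathsf{read}_i(a)$ | $[i,a,+1];\mathsf{back}_i$ | require $a_{x_i}=a$ |
| $\mathsf{skip}$ | $\mathsf{fwd}_0;\mathsf{back}_0$ | identity |

Note that $\mathsf{read}_i(\star)$ requires $x_i=0$.

**Corollary 7.** *Let $P$ be a program whose relation never increases $x_i$, on any input. There is a program $\mathsf{loop}_i(P)$ whose relation is: perform $\mathsf{dec}_i;P$ any number of times, then require $x_i=0$.*

*Proof.* The relation of $\mathsf{dec}_i;P$ strictly decreases $x_i$. By Lemma 6, the configuration graphs of $(\mathsf{dec}_i;P)^\circ$ have no cycle. Attach at $o$ the exit of a copy of $\mathsf{skip}$ and the entry of a copy of $\mathsf{read}_i(\star)$. The attached edges lie on no cycle, and the two free ends serve as entry and exit. ∎

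### 3.2. Simulating Logarithmic Space

Whatever we write with these constructors is a program. So we only have to check its behaviour on the positions we intend to use.

**Proposition 8.** *For every $L\in$ **co-NL** there is a program $W$ whose relation on input $n$ has the form $X\times F_n$, where $F_n$ is empty if and only if $n\in L$.*

*Proof.* Let $T$ be a non-deterministic logarithmic-space machine accepting the complement of $L$, with one work tape, initial state $q_0$ and a single accepting state $q_f$. We let it read the circular word $\star a_1\dots a_k$, starting at $\star$. It can tell the two ends of the input apart by remembering the direction of its last move. By grouping work cells into blocks of constant size, we may assume that it stays within $\lfloor\log_2m\rfloor$ cells, over an alphabet $\{0,1\}^\kappa$ whose blank is $0^\kappa$. For some constant $d$, it has at most $m^d$ configurations on each input.

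*Configurations.* Pointer $0$ is the input head. Each state $q$ has a pointer, also named $q$, which is at $1$ if $q$ is the current state and at $0$ otherwise. Cut each of the $\kappa$ binary tracks of the work tape just left of the head. Read the two pieces of track $j$ as binary numbers, with least significant digits next to the cut. These numbers are less than $m$, and we store them in pointers $l_j$ (left) and $r_j$ (right). We also use a scratch pointer $t$, which is at $0$ between operations, and counters $c_1,\dots,c_d$.

*One step.* For a bit $b$, let $P^b$ mean $P$ if $b=1$ and $\mathsf{skip}$ if $b=0$. For $i$ among the $l_j$ and $r_j$, define

$$\begin{aligned}
\mathsf{push}_i(b)&=\mathsf{loop}_i(\mathsf{fwd}_t);\ \mathsf{loop}_t(\mathsf{fwd}_i;\mathsf{fwd}_i);\ \mathsf{fwd}_i^{\,b},\\
\mathsf{pop}_i(b)&=\mathsf{dec}_i^{\,b};\ \mathsf{loop}_i(\mathsf{dec}_i;\mathsf{fwd}_t);\ \mathsf{loop}_t(\mathsf{fwd}_i).
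\end{aligned}$$

Suppose $x_t=0$. The first program replaces $x_i$ by $2x_i+b$, provided this is less than $m$. The second requires $x_i\equiv b\pmod 2$ and replaces $x_i$ by $(x_i-b)/2$. Both return $t$ to $0$.

Consider a transition of $T$ from $q$ to $q'$ that reads $a$ on the input and overwrites $(b_1,\dots,b_\kappa)$ with $(b'_1,\dots,b'_\kappa)$. It is performed by

$$\mathsf{dec}_q;\ \mathsf{read}_0(a);\ I;\ U_1;\dots;U_\kappa;\ \mathsf{fwd}_{q'},\qquad\text{where}\quad U_j=\mathsf{pop}_{r_j}(b_j);\ \mathsf{push}_{r_j}(b'_j);\ H_j.$$

Here $I$ is $\mathsf{fwd}_0$, $\mathsf{back}_0$ or $\mathsf{skip}$, according to the move of the input head. If the work head moves right, $H_j=\sum_b(\mathsf{pop}_{r_j}(b);\mathsf{push}_{l_j}(b))$. If it moves left, exchange $l_j$ and $r_j$ in this sum. If it stays, $H_j=\mathsf{skip}$.

Start this program on the code of a reachable configuration. No push overflows, as no piece of a track exceeds $\lfloor\log_2m\rfloor$ digits. So the exit is reached exactly when the transition applies, and the result is the code of the next configuration. Let $S_0$ be the sum of $\mathsf{skip}$ and of these programs, over all transitions.

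*Many steps.* For $1\leq j\leq d$, put

$$S_j=\mathsf{back}_{c_j};\ \mathsf{loop}_{c_j}(S_{j-1});\ S_{j-1}.$$

The loop is allowed because $S_{j-1}$ does not use $c_j$. If $c_j$ starts at $0$, it is moved to $m-1$ and counted down to $0$, so $S_{j-1}$ is performed $m$ times. By induction, when $c_1,\dots,c_j$ start at $0$, the program $S_j$ performs $S_0$ exactly $m^j$ times and returns them to $0$. Finally, with $p$ the total number of pointers, let

$$W=\mathsf{loop}_0(\mathsf{skip});\dots;\mathsf{loop}_{p-1}(\mathsf{skip});\ \mathsf{fwd}_{q_0};\ S_d;\ \mathsf{dec}_{q_f}.$$

The initial loops take every $x$ to $(0,\dots,0)$, so the relation has the form $X\times F_n$. Then $\mathsf{fwd}_{q_0}$ produces the code of the initial configuration. Hence $F_n\neq\emptyset$ if and only if $T$ can reach $q_f$ within $m^d$ steps. A shortest accepting run repeats no configuration, so this holds if and only if $n\notin L$. ∎

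## 4. Encoding Pointer Programs

### 4.1. Encoding as an Observation

Let $D$ be a diagram. For an edge $f$ labelled $[i,a,\varepsilon]$, let $u_f$ be the port $(a,\varepsilon)$, and let $\tau_f$ be the permutation exchanging $0$ and $i$ (the identity if $i=0$). Write $f\triangleright g$ when the edge $g$ starts where $f$ ends. Taking the edges of $D$ as states, we define

$$D^\bullet=\sum_{f\triangleright g}\ \sum_{\text{ports }v}E_{(u_g,g),\,(v,f)}\otimes\lambda(\tau_g\tau_f).\tag{3}$$

In words, $D^\bullet$ puts back the pointer just used, brings the next one to factor $0$, and presents the next port to the input. Each entry is $0$ or a single $\lambda(\sigma)$, so $D^\bullet$ is a boolean observation.

**Lemma 9.** *The graph $G_n(D^\bullet)$ has a cycle if and only if $G_n(D)$ has one.*

*Proof.* Write $\langle f,x\rangle$ for the vertex $(u_f,f,\tau_fx)$. Every edge of $G_n(D^\bullet)$ ends at such a vertex, so cycles visit no others.

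Let $f$ be labelled $[i,a,\varepsilon]$. The instruction $[0,a,\varepsilon]$ takes $\tau_fx$ to $\tau_fy$ exactly when $[i,a,\varepsilon]$ takes $x$ to $y$. Moreover, $\tau_g\tau_f$ sends $\tau_fy$ to $\tau_gy$. So there is an edge $\langle f,x\rangle\to\langle g,y\rangle$ exactly when $f\triangleright g$ and the instruction of $f$ takes $x$ to $y$. A cycle of $G_n(D^\bullet)$ is therefore the list of the successive steps of a cycle of $G_n(D)$, and conversely. ∎

**Proposition 10.** **co-NL** $\subseteq\{P_+\}$.

*Proof.* Given $L\in$ **co-NL**, take $W$ from Proposition 8 and let $\phi=(W^\circ)^\bullet$. By Lemmas 4, 9 and 6, we have $n\in[\phi]$ if and only if the relation $X\times F_n$ has no cycle. If $n\in L$, this relation is empty. Otherwise it contains $(y,y)$ for any $y\in F_n$. Thus $[\phi]=L$. ∎

### 4.2. Encoding as a Machine

We recall the machines of Aubert and Seiller (2016a).

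**Definition 11 (Pointer machines).** A *non-deterministic pointer machine* $M$ has finitely many states and $p$ pointers on the circular word $\star a_1\dots a_k$. Each pointer has a *slot* holding a letter. When the pointer moves, and only then, its slot receives the letter at the new position.

A *pseudo-configuration* consists of the $p$ slots and the state. The transition relation assigns to each pseudo-configuration a set of possible actions. An action is **accept**, **reject**, or a change of state together with a move of each pointer by $-1$, $0$ or $+1$. A branch with no available action accepts.

The computation $M_c(n)$ starts in the pseudo-configuration $c$ with all pointers at $0$, so its slots may initially be incorrect. It *accepts* if every branch accepts after finitely many steps, and *rejects* if some branch rejects. The machine *decides* $L$ if, for some $c$, the computation $M_c(n)$ accepts exactly when $n\in L$. It is *acyclic* if $M_c(n)$ accepts or rejects for all $c$ and $n$. The class of sets decided by acyclic machines is written $\{\mathbf{ANDPM}\}$.

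**Proposition 12.** **co-NL** $\subseteq\{\mathbf{ANDPM}\}$.

*Proof.* Given $L$, take $W$ from Proposition 8 and use its vertices as states. For each edge $q\to q'$ labelled $[i,a,\varepsilon]$, allow the machine, in state $q$ with $a$ in slot $i$, to move pointer $i$ by $\varepsilon$ and enter $q'$. At the exit, let it reject.

Each move consults only the slot of the pointer moved, and that slot is correct from then on. So, whatever $c$ is, at most $p$ moves of a branch consult an incorrect slot. All other moves follow edges of $G_n(W)$, which is finite and has no cycle. The branches therefore have bounded length, and the machine is acyclic.

For $c=(\star,\dots,\star,\mathrm{entry})$ the slots are always correct. The machine then rejects if and only if $F_n\neq\emptyset$, so it decides $L$. ∎

## 5. Back to co-NL

**Proposition 13.** *The classes $\{P_{\geq0}\}$ and $\{\mathbf{ANDPM}\}$ are contained in **co-NL**.*

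*Proof.* Fix a positive observation $\phi$. The graph $G_n(\phi)$ has $V=6|Q|m^p$ vertices. By Lemma 4, $n\notin[\phi]$ if and only if it has a walk of length $V$. A non-deterministic machine can guess such a walk, storing only two consecutive vertices and a counter, in $O(\log m)$ bits. To check an edge, it reads two input letters and looks up which permutations occur in an entry of $\phi$. This is a fixed finite table, in which the values of the real coefficients play no part. So $[\phi]\in$ **co-NL**.

Now let an acyclic machine $M$ decide $L$ from $c$. Then $n\notin L$ if and only if some branch of $M_c(n)$ rejects. Such a branch can be guessed while storing a pseudo-configuration and $p$ positions, again in $O(\log m)$ bits. ∎

**Theorem 14 (Aubert and Seiller).**

$$\{\mathbf{ANDPM}\}=\{P_+\}=\{P_{\geq0}\}=\textbf{co-NL}.$$

*Proof.* Boolean observations are positive, so $\{P_+\}\subseteq\{P_{\geq0}\}$. Propositions 10, 12 and 13 give the remaining inclusions. ∎

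## 6. Conclusion and Perspectives

The characterization needs little from operator algebra: matrix units and the two properties (2). Formula (3) also shows that observations whose non-zero entries are single permutations, each a product of at most two transpositions, already decide all of **co-NL**.

Positivity is used only in Lemma 4, to prevent walks from cancelling. With signed coefficients, nilpotency is no longer determined by which entries are non-zero, and forgetting the permutation may lose information. Our argument says nothing about that larger class of observations. The elements $\beta(y,\sigma,x)$ still span a finite-dimensional algebra containing all the relevant entries, and this would be a natural place to study it.
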